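\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of observability for the heat equation with bounded potentials on the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the observability inequality of Duan, Wang and Zhang for the heat equation on $\R^N$ with a bounded space-time potential, observed on an equidistributed set during a measurable set of times $E$. The proof uses a single frequency function on the whole space, whose weight is the heat flow of the indicator function of a union of balls. No cutoff, local estimate or interpolation inequality is needed. The exponent $2/3$ on the norm of the potential is retained, and the set $E$ enters the constant only through a factor $e^{C/|E|}$.
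\end{abstract}

\section{Introduction and main result}

Fix an integer $N\geq1$, a time $T>0$ and a real potential $a\in L^\infty(\R^N\times(0,T))$. We study the Cauchy problem
\begin{equation}\label{heat}
\left\{\begin{array}{ll}
\partial_t\varphi-\Delta\varphi+a\varphi=0&\text{in }\R^N\times(0,T),\\
\varphi(0)=\varphi_0&\text{in }\R^N,
\end{array}\right.
\end{equation}
for real $\varphi_0\in L^2(\R^N)$. By the standard $L^2$ theory of the heat equation, its solution lies in $C([0,T];L^2(\R^N))$ and satisfies
\begin{equation}\label{reg}
\varphi\in H^1(\delta,T;L^2(\R^N))\cap L^2(\delta,T;H^2(\R^N))\quad\text{for every }\delta\in(0,T).
\end{equation}

We write $B_r(x)$ for the closed ball with center $x$ and radius $r$, and $Q_r(x)$ for the closed cube with center $x$ and side $2r$. The Lebesgue measure of a set $S$ is $|S|$, its indicator function is $\chi_S$, and $\|a\|_\infty$ is the $L^\infty$-norm of $a$.

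We prove the following form of \cite[Theorem 1.1]{DWZ}.

\begin{theorem}\label{Thm1}
Let $0<r_1<r_2<+\infty$. Suppose that the points $\{x_i\}_{i\geq1}\subset\R^N$ and the measurable set $\omega\subset\R^N$ satisfy
$$
\R^N=\bigcup_{i\geq1}Q_{r_2}(x_i)\quad\text{and}\quad \omega\supset\bigcup_{i\geq1}B_{r_1}(x_i).
$$
There is a constant $C=C(N,r_1,r_2)>0$ such that, for every measurable $E\subset(0,T)$ with $|E|>0$, every solution of \eqref{heat} satisfies
\begin{equation}\label{main}
\int_{\R^N}|\varphi(x,T)|^2\dd x\leq
e^{C\left(1+|E|^{-1}+\|a\|_\infty^{2/3}\right)+2T\|a\|_\infty}
\int_{\omega\times E}|\varphi(x,t)|^2\dd x\dd t.
\end{equation}
\end{theorem}

Two comments on the statement are in order.

\begin{remark}
Theorem \ref{Thm1} contains the theorem of \cite{DWZ} at full strength. Since $|E|\leq T$, we have $1\leq T+|E|^{-1}$. The constant in \eqref{main} is therefore at most
$$
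e^{\widetilde C}e^{(C+2)\left(T+T\|a\|_\infty+\|a\|_\infty^{2/3}\right)}\quad\text{with}\quad\widetilde C=2C/|E|,
$$
which is the form stated there. For $E=(0,T)$ we recover the rate $\widetilde C=2C/T$.
\end{remark}

\begin{remark}
In \cite{DWZ} the cubes are also required to have disjoint interiors, and $\omega$ to lie in the union of the balls $B_{r_2}(x_i)$. Neither condition is used here.
\end{remark}

For $a=0$, the sets from which \eqref{heat} is observable are exactly the thick sets \cite{EV,WWZZ}. The proofs go through spectral inequalities, and do not apply to time-dependent potentials. Such potentials can be treated with the parabolic frequency function of Poon \cite{Poon}, as developed by Escauriaza, Fern\'andez and Vessella \cite{EFV}. On bounded convex domains, one Gaussian weight gives an observation estimate at a single time; see Phung and Wang \cite{PW1,PW2}, and the later versions in \cite{BP,Phung}. A density point of $E$ and Miller's telescoping series \cite{Miller} then yield observability \cite{PW2}. General bounded domains were reached in \cite{PWZ} by localizing with cutoff functions.

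On $\R^N$ a single Gaussian cannot control the whole solution, and Duan, Wang and Zhang \cite{DWZ} follow the localized route. Two local energy estimates and a lower bound on the local mass control the cutoff errors. This leads to a two-ball and one-cylinder inequality, which is summed over the cubes to give an interpolation inequality, and then telescoped. Recently M.~Wang and C.~Zhang \cite{WZ} obtained observability from arbitrary thick sets, with a constant whose dependence on $T$ and $\|a\|_\infty$ is not specified. Their proof adds Hermite eigenfunction estimates, averaging over Gaussian centers and the Remez inequality to the localized frequency method. We do not treat general thick sets.

The point of this paper is that Theorem \ref{Thm1} needs no localization at all. We treat the center of the Gaussian as an extra variable, ranging over a union of balls $Z\subset\omega$, and integrate over it \emph{before} forming the frequency. The resulting weight $e^{s\Delta}\chi_Z$ lies between $e^{-c/s}$ and $1$ on all of $\R^N$, and the frequency computation is the same as for one Gaussian. It shows directly that a solution is observed on $\omega$ at any time before which its energy has decayed slowly. Enough such times are found in $E$ by taking the largest term of a sequence.

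Several ingredients are known. The computation in Lemma \ref{freq} is that of \cite{Poon,EFV}, written in self-similar variables as in \cite[Section 4.1]{WZ}. General positive solutions of the backward heat equation already serve as weights in Hamilton's monotonicity formulas \cite{Ham}. The moment inequality \eqref{moment} is \cite[Lemma 3]{EFV}, and its use to concentrate the weighted mass follows \cite{EFV,PW1}. Subdividing time according to the measure of $E$, rather than near a density point, appears in \cite[Proposition 2.2]{WZ}, where it is combined with a telescoping series. All of these are proved below in the form needed.

Section \ref{pre} normalizes the equation and introduces the weight. Section \ref{pro} proves Theorem \ref{Thm1} and deduces null controllability. A routine density argument is placed in the Appendix.

\section{Preliminary lemmas}\label{pre}

Set $u\triangleq e^{-t\|a\|_\infty}\varphi$, $b\triangleq a+\|a\|_\infty$ and $M\triangleq2\|a\|_\infty$. Then
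\begin{equation}\label{equ}
\partial_tu-\Delta u+bu=0\quad\text{with}\quad 0\leq b\leq M.
\end{equation}
Multiplying by $u$, we see that the energy
$$
F(t)\triangleq\int_{\R^N}u^2(x,t)\dd x
$$
is nonincreasing on $[0,T]$.

Let $Z\triangleq\bigcup_{i\geq1}B_{r_1/2}(x_i)$ and $\mathrm d\gamma(y)\triangleq(2\pi)^{-N/2}e^{-|y|^2/2}\dd y$. From now on, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the inner product and the norm of
$$
\mathcal H\triangleq L^2\big(\R^N\times Z;\ \mathrm d\gamma(y)\dd z\big).
$$
The geometry of $\omega$ is used only in the next lemma.

\begin{Lemma}\label{weight}
There is a constant $C_1=C_1(N,r_1,r_2)>0$ such that, for $0<s\leq1$ and $f\in H^1(\R^N)$, the function $v(y,z)\triangleq f(z+\sqrt{2s}\,y)$ satisfies
\begin{equation}\label{compare}
e^{-C_1/s}\int_{\R^N}f^2\dd x\leq\|v\|^2\leq\int_{\R^N}f^2\dd x
\end{equation}
and
\begin{equation}\label{conc}
\|v\|^2\leq\int_\omega f^2\dd x+\frac{16s}{r_1^2}\left(N\|v\|^2+2\|\nabla_yv\|^2\right).
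\end{equation}
\end{Lemma}

\begin{proof}
The change of variables $x=z+\sqrt{2s}\,y$ gives
$$
\|v\|^2=\int_{\R^N}f^2W_s\dd x,\quad\text{where}\quad
W_s(x)\triangleq\int_Z(4\pi s)^{-N/2}e^{-\frac{|x-z|^2}{4s}}\dd z\leq1.
$$
Each $x$ lies in some cube $Q_{r_2}(x_i)$, so the whole ball $B_{r_1/2}(x_i)$ is within distance $R\triangleq\sqrt N r_2+r_1/2$ of $x$. As $s\leq1$, this gives
$$
W_s(x)\geq(4\pi)^{-N/2}|B_{r_1/2}(0)|\,e^{-R^2/(4s)}\geq e^{-C_1/s}
$$
for a suitable $C_1$, and \eqref{compare} follows.

For \eqref{conc} we may assume, by density, that $f\in C_0^\infty(\R^N)$. Integration by parts in $y$ yields
$$
\|yv\|^2=N\|v\|^2+2\langle yv,\nabla_yv\rangle\leq N\|v\|^2+\tfrac12\|yv\|^2+2\|\nabla_yv\|^2,
$$
and hence
\begin{equation}\label{moment}
\|yv\|^2\leq2N\|v\|^2+4\|\nabla_yv\|^2.
\end{equation}
If $\sqrt{2s}\,|y|\leq r_1/2$, then $Z+\sqrt{2s}\,y\subset\omega$, so these $y$ contribute at most $\int_\omega f^2\dd x$ to $\|v\|^2$. All other $y$ satisfy $1\leq8s|y|^2/r_1^2$, and contribute at most $8sr_1^{-2}\|yv\|^2$. Together with \eqref{moment}, this proves \eqref{conc}.
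\end{proof}

\section{Proof of Theorem \ref{Thm1}}\label{pro}

We begin by bounding the frequency in terms of the decay of the weighted energy.

\begin{Lemma}\label{freq}
Let $t\in(0,T]$ with $F(t)>0$, and let $0<\lambda<\tau\leq\min\{1,t\}$. For $s\in[\lambda,\tau]$, define
\begin{equation}\label{defv}
v(s)(y,z)\triangleq u(z+\sqrt{2s}\,y,\ t+\lambda-s),
\end{equation}
$$
H(s)\triangleq\|v(s)\|^2,\qquad D(s)\triangleq\|\nabla_yv(s)\|^2,\qquad\mathcal N(s)\triangleq D(s)/H(s).
$$
Then
\begin{equation}\label{freqbound}
\mathcal N(\lambda)\leq\frac{\ln\big(H(\tau)/H(\lambda)\big)}{\ln(\tau/\lambda)}+\frac{M^2\tau^2}{2}.
\end{equation}
\end{Lemma}

\begin{proof}
Note that $H>0$, by \eqref{compare} and $F(t+\lambda-s)\geq F(t)>0$. Let $A\triangleq-\Delta_y+y\cdot\nabla_y$. By the chain rule and \eqref{equ},
$$
\partial_sv=\frac1{2s}Av+\tilde bv,
$$
where $\tilde b\in[0,M]$ is $b$ evaluated at the same point as $u$ in \eqref{defv}. Integration by parts in $y$ (see the Appendix) shows that $H$ and $D$ are absolutely continuous and that, for a.e.\ $s$,
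\begin{equation}\label{ident}
D=\langle Av,v\rangle,\qquad H'=2\langle v,\partial_sv\rangle,\qquad D'=2\langle Av,\partial_sv\rangle.
\end{equation}
Since $\tilde b\geq0$, the first two identities give
\begin{equation}\label{logH}
(\ln H)'\geq\mathcal N/s.
\end{equation}
Next, $w\triangleq Av-\mathcal Nv$ is orthogonal to $v$, so that $\langle w,Av\rangle=\|w\|^2$. Therefore
$$
H\mathcal N'=D'-\mathcal NH'=2\langle w,\partial_sv\rangle
=\frac1s\|w\|^2+2\langle w,\tilde bv\rangle\geq-s\|\tilde bv\|^2\geq-sM^2H.
$$
Thus $\mathcal N(s)\geq\mathcal N(\lambda)-M^2\tau^2/2$ on $[\lambda,\tau]$. Inserting this in \eqref{logH} and integrating over $(\lambda,\tau)$, we obtain \eqref{freqbound}.
\end{proof}

The next lemma says that slow decay of the energy forces observation at one time.

\begin{Lemma}\label{onetime}
There is a constant $C_2=C_2(N,r_1,r_2)>0$ with the following property. If $t\in(0,T]$, $0<\tau\leq\min\{1,t\}$, $M^2\tau^3\leq1$ and
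\begin{equation}\label{slow}
F(t-\tau)\leq e^{1/\tau}F(t),
\end{equation}
then
$$
F(t)\leq e^{C_2/\tau}\int_\omega u^2(x,t)\dd x.
$$
\end{Lemma}

\begin{proof}
We may assume that $F(t)>0$. Fix $K=K(N,r_1,r_2)>1$ so large that
\begin{equation}\label{K}
\frac{16}{r_1^2}\left(\frac{N+1}{K}+\frac{2(1+C_1)}{\ln K}\right)\leq\frac12,
\end{equation}
and apply Lemma \ref{freq} with $\lambda\triangleq\tau/K$. By \eqref{compare}, the monotonicity of $F$ and \eqref{slow},
$$
H(\tau)\leq F(t-\tau)\leq e^{1/\lambda}F(t)\leq e^{(1+C_1)/\lambda}H(\lambda).
$$
Hence \eqref{freqbound} and $M^2\tau^3\leq1$ give
$$
\lambda\mathcal N(\lambda)\leq\frac{1+C_1}{\ln K}+\frac1{2K}.
$$
Since $\lambda\leq1/K$, it follows from \eqref{K} that $16\lambda r_1^{-2}(N+2\mathcal N(\lambda))\leq1/2$. So \eqref{conc}, with $s=\lambda$ and $f=u(\cdot,t)$, yields $H(\lambda)\leq2\int_\omega u^2(x,t)\dd x$. Finally, $F(t)\leq e^{C_1K/\tau}H(\lambda)$ by \eqref{compare}, and the lemma holds with $C_2\triangleq C_1K+1$.
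\end{proof}

It remains to find sufficiently many times in $E$ at which \eqref{slow} holds.

\medskip
\noindent\textbf{Proof of Theorem \ref{Thm1}.}
Define $m>0$ by
$$
m^{-1}\triangleq1+|E|^{-1}+M^{2/3},
$$
so that $m\leq1$, $m<|E|$ and $M^2m^3\leq1$. By continuity of $t\mapsto|E\cap(0,t)|$, there are times $T>t_1>t_2>\cdots>0$ with $|E\cap(0,t_j)|=m/j$. They satisfy
\begin{equation}\label{gaps}
t_j-t_{j+1}\geq|E\cap(t_{j+1},t_j)|=\frac{m}{j(j+1)}.
\end{equation}
Since $F$ is bounded, the nonnegative sequence $e^{-j^3/(6m)}F(t_j)$ tends to $0$. Let $k\geq1$ be an index at which it is largest, and set
$$
\tau\triangleq\frac m{(k+1)(k+2)}.
$$
We compare the term of index $k$ with those of indices $1$ and $k+2$. As $(k+2)^3-k^3\leq6(k+1)(k+2)$, we get
\begin{equation}\label{max}
F(t_1)\leq e^{(1-k^3)/(6m)}F(t_k)\quad\text{and}\quad F(t_{k+2})\leq e^{1/\tau}F(t_k).
\end{equation}

Let $t\in(t_{k+1},t_k)$. Then $t-\tau\geq t_{k+2}$ by \eqref{gaps}, and so
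$$
F(t-\tau)\leq F(t_{k+2})\leq e^{1/\tau}F(t_k)\leq e^{1/\tau}F(t).
$$
Since $\tau\leq m$, Lemma \ref{onetime} applies and gives
$$
F(t_k)\leq F(t)\leq e^{C_2/\tau}\int_\omega u^2(x,t)\dd x.
$$
We integrate this over $E\cap(t_{k+1},t_k)$, whose measure is at least $\tau\geq e^{-1/\tau}$. With the first inequality in \eqref{max} and $F(T)\leq F(t_1)$, we arrive at
$$
F(T)\leq\exp\left(\frac1m\Big[(C_2+1)(k+1)(k+2)-\frac{k^3-1}6\Big]\right)\int_{\omega\times E}u^2\dd x\dd t.
$$
The expression in square brackets is a cubic in $k$ with negative leading coefficient. For all $k\geq1$ it is therefore at most some $C_3>0$ depending only on $C_2$. Since $\int_{\R^N}|\varphi(x,T)|^2\dd x=e^{2T\|a\|_\infty}F(T)$ and $|u|\leq|\varphi|$, we obtain \eqref{main} with $C\triangleq2^{2/3}C_3$.
\qed

\medskip
As in \cite{DWZ}, the usual duality argument gives null controllability. Let $\mathcal C$ denote the constant in front of the integral on the right side of \eqref{main}.

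\begin{corollary}
Let $\omega$ and $E$ be as in Theorem \ref{Thm1}. For each $p_0\in L^2(\R^N)$ there is a control $g$, with $\|g\|_{L^2(\omega\times E)}\leq\mathcal C^{1/2}\|p_0\|_{L^2(\R^N)}$, such that the solution of
$$
\partial_tp-\Delta p+ap=\chi_{\omega\times E}\,g\ \ \text{in }\R^N\times(0,T),\qquad p(0)=p_0,
$$
vanishes at time $T$.
\end{corollary}

\begin{proof}
Let $\psi$ range over the solutions of $-\partial_t\psi-\Delta\psi+a\psi=0$ with $\psi(T)\in L^2(\R^N)$. Reversing time changes neither $\|a\|_\infty$ nor $|E|$. By Theorem \ref{Thm1}, the functional $\psi|_{\omega\times E}\mapsto-\int_{\R^N}p_0\psi(0)\dd x$ is thus well defined on a subspace of $L^2(\omega\times E)$, with norm at most $\mathcal C^{1/2}\|p_0\|_{L^2(\R^N)}$. Let $g$ represent it, with the same norm. Then, for every $\psi$,
$$
\int_{\R^N}p(T)\psi(T)\dd x=\int_{\R^N}p_0\psi(0)\dd x+\int_{\omega\times E}g\psi\dd x\dd t=0.
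$$
Hence $p(T)=0$.
\end{proof}

\section{Appendix}

\noindent\textbf{Proof of \eqref{ident}.}
Let $I\triangleq(t+\lambda-\tau,t)$ and $X\triangleq H^1(I;L^2(\R^N))\cap L^2(I;H^2(\R^N))$. Since $t+\lambda-\tau>0$, we have $u\in X$ by \eqref{reg}. Recall that $X$ embeds continuously in $C(\overline I;H^1(\R^N))$, and that restrictions of functions in $C_0^\infty(\R^{N+1})$ are dense in $X$. We check \eqref{ident} for every $u\in X$, whether or not it solves \eqref{equ}, with $v$ defined by \eqref{defv}.

If $u\in C_0^\infty(\R^{N+1})$, integration by parts in $y$ gives $\langle Av,v\rangle=\|\nabla_yv\|^2$ and $\langle Av,\partial_sv\rangle=\langle\nabla_yv,\nabla_y\partial_sv\rangle$. Consequently $D=\langle Av,v\rangle$ and, for $s\in[\lambda,\tau]$,
$$
H(s)-H(\lambda)=2\int_\lambda^s\langle v,\partial_sv\rangle\dd s',\qquad
D(s)-D(\lambda)=2\int_\lambda^s\langle Av,\partial_sv\rangle\dd s'.
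$$
For $f\in L^2(\R^N)$, integrating first in $z$ shows that
$$
\int_{\R^N}\int_Z(1+|y|^2)\,f^2(z+\sqrt{2s}\,y)\dd z\dd\gamma(y)\leq(1+N)\int_{\R^N}f^2\dd x.
$$
Apply this to $u$, $\nabla u$, $\Delta u$ and $\partial_tu$. It follows that $\partial_sv$ and $Av$ in $L^2(\lambda,\tau;\mathcal H)$, and $H$ and $D$ in $C([\lambda,\tau])$, depend continuously on $u\in X$, as does $v$ in $L^2(\lambda,\tau;\mathcal H)$. The three identities therefore extend to all of $X$ by density.
\qed

\end{document}
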